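\documentclass[1p]{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\SS{\mathbb S}
\def\PP{\mathcal P}
\def\XX{\mathcal X}
\def\UU{\mathcal U}
\def\GG{\mathcal G}
\def\AA{\mathcal A}
\def\one{\mathbf 1}
\def\vp{\varphi}
\def\om{\omega}
\def\e{\varepsilon}
\def\de{\delta}
\def\La{\Lambda}
\def\su{\subseteq}
\def\sm{\setminus}
\def\es{\varnothing}
\def\dist{\mathsf{dist}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
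\title{Undetectable topology in sliced spatial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models for 3D microstructures are usually validated on a stack of 2D slices. We ask what such data reveal about 3D topology when the slices are infinitely large and every statistic is allowed. For any intensity and any $H,r>0$, we construct a stationary, isotropic and finitely dependent point process with two properties. In every slab of thickness $H$, whatever its orientation, its Voronoi tessellation and its Boolean models have exactly the same law as for the Poisson process. Yet the balls of radius $r$ around its points percolate, and so do its Voronoi cells of diameter at most $r$. Hence, no test based on such a stack can distinguish an arbitrarily dilute suspension from a connected network. We also show that a linear statistic of the Betti curves has its mean determined by the slabs if and only if it is a linear statistic of the Euler characteristic curve. Both results hold in every dimension $d\ge2$.
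\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{int_sec}

Much of what is known about the interior of metals and rocks comes from planar sections. Repeated polishing and imaging yields a stack of slices that is wide in two directions and thin in the third. The properties of interest, however, are three-dimensional. Whether a second phase conducts, or whether a pore space is permeable, depends on its connectivity in space, and a set can be connected in space although its sections consist of small separate pieces.

One way to bridge this gap is to posit a stochastic model and to check it on the slices. For the Poisson--Voronoi model, tests using single sections were developed in \cite{hahn,vittorietti}. Cipriani, Hirsch and Vittorietti \cite{chv} brought topological data analysis to this problem, with the aim of detecting departures from the 3D topology of a model. They derived statistics from the persistence vineyard of a stack, and proved their asymptotic normality when the thickness of the stack is fixed and its area grows. Related limit theorems for unsliced data are given in \cite{hst,svane,gotovac}.

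These results control the error of the first kind. They leave open which departures in 3D topology can be seen in the slices at all. The same question underlies the algorithms that generate a 3D medium from a 2D image \cite{yeong,kench}, where isotropy is the assumption meant to make a section representative. The deterministic reconstruction guarantees of \cite{amini} do not settle it, since they need slices throughout the object.

In the present paper, we answer this question for percolation and for Betti numbers, under the Poisson null model. We grant the observer everything that an infinite slab of thickness $H$ contains, in an orientation of their choice. Our main result is that even then, connectivity in space can never be ruled out. At every intensity, however low, there is an isotropic and finitely dependent alternative that percolates and whose slabs have \emph{exactly} the null distribution. Against this alternative, the rejection probability of every test is the same as under the null model, for every window size. Our second result identifies what remains accessible: among linear statistics of the Betti curves, these are precisely the statistics of the Euler characteristic.

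Non-uniqueness has a long history in stereology and spatial statistics. Mallows and Clark \cite{mallows} found different polygons with the same chord length distribution, and Baddeley and Silverman \cite{baddeley} found a point process with the second-order properties of the Poisson process. The closest work we know is by Benjamini, Gurel-Gurevich and Peled \cite{bgp}, who showed that $k$-wise independent percolation can have an infinite cluster at any density. These examples match a summary statistic or marginals of bounded order. Here, we must match the entire law on unbounded sets, in all directions simultaneously, and each of these sets may cut the hidden network infinitely often. To our knowledge, this has not been achieved before, even for voxel data.

Some ingredients are classical. One auxiliary distribution is defined by inclusion--exclusion in the manner of Shearer's measure \cite{shearer}. The positive half of our second result is the principle behind the estimation of Euler characteristics from parallel sections \cite{ohser}. Its negative half adapts the parity argument by which Minsky and Papert \cite{minsky} showed that connectedness cannot be computed from local information.

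The paper is structured as follows. Section \ref{mod_sec} describes the model, states the results and outlines the main construction. Section \ref{ex_sec} works out the consequences for tessellations, two-phase media and voxel images. Section \ref{conc_sec} discusses limitations and open problems. The proofs are given in full in the supplementary material.

\section{Methodology and main results}
\label{mod_sec}

We first fix the null model in Section \ref{model_sec}. Then, Section \ref{view_sec} formalizes the information contained in a stack of slices, and Section \ref{stat_sec} introduces the test statistics. The main results are stated in Section \ref{res_sec}, and Section \ref{idea_sec} explains the idea of the proof.

\subsection{Model}
\label{model_sec}

Fix $d\ge2$ and $\lambda>0$. The null model is a homogeneous Poisson point process $\PP$ in $\R^d$ with intensity $\lambda$. A locally finite set $\vp\su\R^d$ generates two standard microstructures. The first is its Voronoi tessellation, whose cells we take to be closed. The second is the union of closed balls
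$$Z_r(\vp):=\bigcup_{x\in\vp}B(x,r).$$
Thus, $Z_r(\PP)$ is the Boolean model, and the sets $Z_r(\vp)$, $r>0$, form the filtration underlying the \v Cech persistence diagram.

A set \emph{percolates} if it has an unbounded connected component. There is a critical intensity $\lambda_c(r)\in(0,\infty)$ such that, almost surely, $Z_r(\PP)$ percolates if $\lambda>\lambda_c(r)$ and does not if $\lambda<\lambda_c(r)$, see \cite{meester}.

We call a point process \emph{regular} if it is stationary, isotropic and finitely dependent. The last property means that its restrictions to two sets are independent whenever the distance between the sets exceeds some fixed number.

\subsection{Method: views and twins}
\label{view_sec}

A \emph{slab} of thickness $H>0$ with normal $u\in\SS^{d-1}$ is a set of the form $S=\{y\colon t\le\langle y,u\rangle\le t+H\}$. The \emph{view} of $\vp$ from $S$ is
$$V_S(\vp):=\{x\in\vp\colon |x-y|=\dist(y,\vp)\text{ for some }y\in S\}.$$
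In words, it consists of the generators of all cells that meet $S$, including those located outside $S$. The view determines $\vp\cap S$, the restriction of the tessellation to $S$, and the sets $Z_r(\vp)\cap S$ for all $r$. Hence, it contains at least as much information as any collection of slices taken inside $S$.

\begin{definition}[Twins]
A point process $\XX$ is an \emph{$H$-twin} of $\PP$ if $V_S(\XX)$ and $V_S(\PP)$ have the same distribution for every slab $S$ of thickness $H$.
\end{definition}

\subsection{Test statistics}
\label{stat_sec}

A \emph{slice-based statistic} of thickness $H$ is any measurable function of $V_S(\vp)$, where $S$ is a slab of thickness $H$. Examples are the longitudinal and cross-sectional statistics of \cite{chv}, Ripley's $K$-function of the sectional centroids, and the output of any reconstruction algorithm applied to the slices.

We compare these with statistics that need the full structure. Let $Q_n:=[0,n]^d$ and let $\beta_q$ denote the $q$th Betti number. For radii $0<r_1<\dots<r_k$ and real coefficients $c_{q,i}$, put
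\begin{equation}
\label{tn_eq}
T_n(\vp):=\sum_{i\le k}\sum_{q=0}^{d-1}c_{q,i}\,\beta_q\big(Z_{r_i}(\vp)\cap Q_n\big).
\end{equation}
We say that $T_n$ is of \emph{Euler type} if $c_{q,i}=(-1)^qc_{0,i}$ for all $q$ and $i$. In that case, $T_n$ is a linear combination of the Euler characteristics $\chi(Z_{r_i}(\vp)\cap Q_n)$.

\subsection{Undetectable alternatives}
\label{res_sec}

Fix $r>0$. We say that $\vp$ \emph{carries} a set $\Gamma\su\R^d$ if every point within distance $r$ of $\Gamma$ lies within distance $r/10$ of $\vp$. This property is preserved when points are added to $\vp$.

\begin{theorem}[Hidden percolation]
\label{perc_thm}
Let $d\ge2$ and $\lambda,r,H>0$. Then, there is a regular $H$-twin $\XX$ of $\PP$ that almost surely carries an unbounded connected set. In particular, almost surely,
\begin{enumerate}[label=(\roman*)]
\item $Z_r(\XX)$ percolates;
\item the union of the Voronoi cells of $\XX$ with diameter at most $r$ percolates.
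\end{enumerate}
\end{theorem}

There is no relation between the three parameters. The intensity and the radius may be arbitrarily small while the slab is arbitrarily thick.

\begin{theorem}[Only the Euler characteristic is determined]
\label{euler_thm}
Let $d\ge2$ and $\lambda,H>0$, and let $T_n$ be as in \eqref{tn_eq}.
\begin{enumerate}[label=(\roman*)]
\item If $T_n$ is of Euler type, then $\E[T_n(\XX)]=\E[T_n(\PP)]$ for all $n$ and every $H$-twin $\XX$ of $\PP$.
\item Otherwise, there is a regular $H$-twin $\XX$ of $\PP$ for which
$$\frac{\E[T_n(\XX)]-\E[T_n(\PP)]}{n^d}$$
converges to a nonzero limit.
\end{enumerate}
\end{theorem}

\subsection{Idea of the construction}
\label{idea_sec}

Consider a long column of sites, each occupied with a small probability $p$. Sample the first $m$ sites independently and repeat this pattern periodically. A slab that crosses the column steeply meets at most $m$ consecutive sites and notices nothing. Nevertheless, the whole column is occupied with probability $p^m$, regardless of its length. Many such columns in two directions form a connected pile.

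A slab parallel to the columns does see the periodicity. We therefore use the pile only as a rare \emph{mode} of a finite block, and compensate in the remaining probability so that the block as a whole is Poisson. The mode is a hidden bit that only slabs from exceptional directions can sense. We treat these bits as new sites and repeat the construction at a larger scale, with columns in new directions. After $d$ rounds, no exceptional direction is left.

Two obstacles must be overcome. First, a pile fails to be connected with positive probability. This cannot be avoided, since a slab crossing it must occasionally be empty. Failures are far more frequent than the mode itself, so they would cut the long columns of the next round. We solve this by also rearranging the failures, in a way that no slab can see. Second, Voronoi cells are not uniformly bounded, so that a slab can look into distant blocks. We prevent this by surrounding each block with a shield of Poisson points.

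\section{Examples}
\label{ex_sec}

\subsection{Tests of the Poisson--Voronoi hypothesis}

Two touching cells of diameter at most $r$ have generators at distance at most $2r$. Hence, if $r$ is so small that $\lambda<\lambda_c(r)$, such cells do not percolate under the null model. Theorem \ref{perc_thm} then gives the following statement.

\begin{corollary}[No test has power]
Let $\lambda<\lambda_c(r)$ and $H>0$. There is a regular point process whose cells of diameter at most $r$ percolate, unlike those of $\PP$, and under which every test using slice-based statistics of thickness $H$ has the same rejection probability as under $\PP$.
\end{corollary}

The conclusion persists if the test combines independent specimens, each sliced in its own direction. In the asymptotic regime of \cite{chv}, where the thickness is fixed and the area grows, no test is therefore consistent against all regular alternatives.

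\subsection{Two-phase media}

For the Boolean model, we can say at which non-critical intensities slices decide percolation.

\begin{corollary}[Dichotomy]
Let $d\ge3$. If $\lambda>\lambda_c(r)$, there is $H>0$ such that $Z_r(\XX)$ percolates almost surely for every $H$-twin $\XX$. If $\lambda<\lambda_c(r)$, then for every $H>0$ there are two regular $H$-twins of which one percolates and the other does not.
\end{corollary}

\begin{proof}
For $\lambda>\lambda_c(r)$, the set $Z_r(\PP\cap S)$ percolates once the slab $S$ is thick enough \cite{tanemura}, and $\XX\cap S$ has the same law as $\PP\cap S$. For $\lambda<\lambda_c(r)$, take $\PP$ and the process from Theorem \ref{perc_thm}.
\end{proof}

\subsection{Voxel images}

\begin{corollary}[Site percolation]
For every $p\in(0,1)$ and $H>0$, there is a stationary and finitely dependent site percolation on $\Z^3$ that almost surely has an infinite open cluster, although within every slab of thickness $H$ the sites are open independently with probability $p$.
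\end{corollary}

\begin{proof}
Apply Theorem \ref{perc_thm} with $\lambda=-\log(1-p)$, $r=1$ and thickness $H+2$. Declare a site open if the unit cube around it contains a point of $\XX$. Every closed unit cube that meets the carried set is then open, and these cubes form an infinite face-connected family.
\end{proof}

\subsection{Classical alternatives}

Any $d$ points lie in a hyperplane. Hence, the factorial moment measures of a twin agree with those of $\PP$ up to order $d$. In particular, the Mat\'ern hard-core and cluster processes simulated in \cite{chv} are not twins. In three dimensions, a twin differs from $\PP$ only through correlations of at least four points.

\section{Conclusion and perspective}
\label{conc_sec}

We have shown that a perfect fit on slices does not certify the connectivity of a model, nor its individual Betti numbers, even under isotropy and finite dependence. Conclusions of this kind must rest on a restriction of the class of alternatives, or on stacks whose thickness grows.

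Our alternatives are not meant as realistic materials. The range of dependence in Theorem \ref{perc_thm} is an iterated exponential in $H$, and the hidden network is very sparse. Some sparsity is unavoidable. A ball of radius $H/2$ fits into a slab, so the component of the origin reaches distance $H/2$ with the same probability under every twin. It would be useful to know the smallest possible range of dependence and the largest possible volume fraction, in particular for a single slice.

Two further questions remain open. First, our construction deceives one slab at a time. We do not know whether percolation can be hidden from every pair of slabs taken from the same specimen. Second, one may ask the reverse question: if $Z_r(\PP)$ percolates in space but not in slabs of thickness $H$, is there always a twin that does not percolate?

\newpage
\section*{Supplementary material}
\setcounter{section}{0}
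\renewcommand{\thesection}{\Alph{section}}

\section{Proof of Theorem \ref{perc_thm}}
\label{perc_sec}

Throughout, $d$, $r$ and $H$ are fixed, and $\pi_\mu$ denotes the law of the Poisson process with intensity measure $\mu$. We call $\zeta\su\R^d$ a \emph{shield} for $B(x,s)$ if every point of the sphere $\partial B(x,3s)$ is within distance $s$ of $\zeta$. The following properties of views are proved in Section \ref{aux_sec}.

\begin{lemma}[Views]
\label{view_lem}
Let $S$ be a slab and let $\vp$ be locally finite.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V1} If $V_S(\vp)\su\vp'\su\vp$, then $V_S(\vp')=V_S(\vp)$.
\item\label{V2} If $\vp=\bigcup_j\vp_j$, then $V_S(\vp)=V_S\big(\bigcup_jV_S(\vp_j)\big)$.
\item\label{V3} If $\vp$ contains a shield for $B(x,s)$ and $S$ misses $B(x,3s)$, then $V_S(\vp)$ misses $B(x,s)$.
\end{enumerate}
\end{lemma}

By \ref{V2}, replacing the terms of an independent superposition by processes whose views have the same laws does not change the law of the view. We build the twin by superposing finite pieces. Put $\kappa:=20d$.

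\begin{definition}[Blocks]
A \emph{block} of size $s\ge H$, cost $\La\ge1$, failure probability $\de$ and density at most $\rho$ consists of the following data: a random finite set $\om\su B(0,s)$ with law $\nu$; an event of probability $1-\de$, called \emph{success}; a measure $\mu$ on $B(0,s)$ with Lebesgue density at most $\rho$; and a family $\GG$ of compact connected sets. We require that
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\nu\le e^\La\pi_\mu$;
\item\label{B2} on success, $\om$ carries a set from $\GG$, which we call its \emph{skeleton};
\item\label{B3} $g(\Gamma)\cap g'(\Gamma')\ne\es$ for all $\Gamma,\Gamma'\in\GG$ and all isometries $g,g'$ with $|g(0)-g'(0)|\le s/\kappa$.
\end{enumerate}
The block is \emph{invisible from} $\UU\su\SS^{d-1}$ if the view has the same law under $\nu$ and under $\pi_\mu$, for every slab of thickness $H$ with normal in $\UU$.
\end{definition}

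\begin{definition}[Admissible directions]
A set $\UU\su\SS^{d-1}$ is \emph{admissible} if for every $\rho>0$ there is a sequence of blocks of density at most $\rho$, all invisible from $\UU$, along which
\begin{equation}
\label{adm_eq}
s\to\infty,\qquad\La\to\infty,\qquad\La/s^d\to0,\qquad\de\La\to0.
\end{equation}
\end{definition}

The proof is an induction that enlarges the set of directions. Its two parts are established in Sections \ref{base_sec} and \ref{step_sec}.

\begin{lemma}[Initial blocks]
\label{base_lem}
The empty set is admissible.
\end{lemma}

\begin{proposition}[Adding directions]
\label{step_prop}
Let $\UU$ be admissible, let $v_1,v_2$ be orthonormal and let $\theta\in(0,1)$. Then, also
$$\UU':=\UU\cup\big\{u\in\SS^{d-1}\colon|\langle u,v_1\rangle|\ge\theta\text{ and }|\langle u,v_2\rangle|\ge\theta\big\}$$
is admissible.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{perc_thm}]
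Choose $d$ orthonormal pairs such that any selection of one vector from each pair is a basis of $\R^d$. Independent uniformly random pairs have this property almost surely. No unit vector $u$ is orthogonal to a vector from each pair. By compactness, there is thus $\theta>0$ such that for every $u$, both vectors $v$ of some pair satisfy $|\langle u,v\rangle|\ge\theta$. Lemma \ref{base_lem} and $d$ applications of Proposition \ref{step_prop} show that $\SS^{d-1}$ is admissible.

Next, we choose the locations of the blocks. Given $a>0$, take a Poisson process with intensity $\alpha a^{-d}$ and delete all points having another point within distance $\gamma a$, where $\gamma<1/(4\sqrt d)$. Call the remaining points \emph{centers}, and mark them as successful independently with probability at least $1-\de_0$. Tile $\R^d$ by cubes of side length $a/(2\sqrt d)$. The events that a cube contains a successful center form a $1$-dependent field. Their probability tends to $1$ if we first let $\alpha\to\infty$ and then $\gamma,\de_0\to0$. By \cite{lss}, a $1$-dependent field with marginals close enough to $1$ dominates a supercritical independent site percolation. Points in face-adjacent cubes are at distance at most $a$. Hence, we can fix $\alpha,\gamma,\de_0$, depending only on $d$, such that almost surely there is an infinite sequence of distinct successful centers with consecutive distances at most $a$.

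Any point of $\R^d$ has at most $C_0:=(1+2\kappa/\gamma)^d$ centers within distance $\kappa a$. Take a block that is invisible from $\SS^{d-1}$, has density at most $\lambda/C_0$ and has failure probability at most $\de_0$. Put $a:=s/\kappa$. At every center, place an independent copy of the block, transformed by an independent uniformly random element of $O(d)$. The corresponding images of $\mu$ sum to a measure with density at most $\lambda$. Add a conditionally independent Poisson process that makes up the difference to $\lambda$, and let $\XX$ be the union of all these points.

By construction, $\XX$ is regular. Condition on the centers and the orthogonal maps. By invisibility and \ref{V2}, the law of $V_S(\XX)$ is unchanged if every block is replaced by the Poisson process with the corresponding intensity measure. After this replacement, the union is a Poisson process with intensity $\lambda$. Hence, $\XX$ is an $H$-twin.

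By \ref{B2} and \ref{B3}, the skeletons along an infinite sequence of successful centers form an unbounded connected set $\Gamma$ carried by $\XX$. Since $\Gamma\su Z_r(\XX)$, we obtain (i). For (ii), consider a cell that meets $\Gamma$. Its generator $x$ lies within distance $r/10$ of $\Gamma$. Every point at distance $r/5$ from $x$ is then within distance $r/10$ of $\XX$, and hence outside the cell. By convexity, the cell is contained in $B(x,r/5)$. Thus, $\Gamma$ is covered by cells of diameter less than $r$.
\end{proof}

\subsection{Initial blocks}
\label{base_sec}

\begin{proof}[Proof of Lemma \ref{base_lem}]
Let $\mu$ have constant density $\rho$ on $B(0,s)$, and let $\GG$ consist of the single sphere $\partial B(0,s/2)$. Two spheres of radius $s/2$ intersect if their centers are at distance at most $s$, so \ref{B3} holds.

Tile $\R^d$ by cubes of diameter $r/10$. For large $s$, the $r$-neighborhood of the sphere meets $O(s^{d-1})$ of these cubes, and they all lie in $B(0,s)$. Let $\nu$ be $\pi_\mu$ conditioned on each of them containing a point. Then, \ref{B2} holds with $\de=0$. The conditioning event has probability $\exp(-O(s^{d-1}))$, so \ref{B1} holds with $\La=s^{d-1/2}$ for large $s$. This gives \eqref{adm_eq}.
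\end{proof}

\subsection{Adding directions}
\label{step_sec}

The following lemma rearranges rare failures in a long box so that they do not cut it. We write $[W]:=\{1,\dots,W\}$. In the box $I:=[W]^{d-1}\times[N]$, a \emph{cross-section} is a set $[W]^{d-1}\times\{t\}$. If $L$ divides $N$, we split $I$ into \emph{sections}, each made of $L$ consecutive cross-sections. A \emph{wall} of thickness $w$ is a set $\Sigma\times\R$, where $\Sigma$ is a slab of thickness $w$ in $\R^{d-1}$.

\begin{lemma}[Rearranged failures]
\label{fail_lem}
Let $h>0$, let $L\ge2$ divide $N$, and let $\de\ge0$ satisfy $W^{d-1}L\de\le1/5$. Put $w:=2h+2$ and $m:=\lceil h+dW\rceil+2$. Then, there are a random set $F\su I$ and an event $G$ with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} Within every slab of thickness $h$, the points of $I$ belong to $F$ independently with probability $\de$.
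\item\label{F2} The law of $F$ is at most $2^{|I|}$ times the Bernoulli product law with parameter $\de$.
\item\label{F3} On $G$, in each section, $F$ lies in a wall of thickness $w$ and misses some cross-section.
\item\label{F4} $\P(G)\ge2^{-m}\big(1-N(W^{d-1}\de)^L\big)$.
\end{enumerate}
\end{lemma}

We prove Lemma \ref{fail_lem} in Section \ref{aux_sec}.

\begin{proof}[Proof of Proposition \ref{step_prop}]
Fix $\rho>0$ and a sequence of blocks as in \eqref{adm_eq} that are invisible from $\UU$. From each block far enough along this sequence, we construct a new block. Constants $c,C>0$ depend only on $d$ and $\theta$, and all limits are taken along the sequence.

\smallskip
\emph{Step 1: Parameters.} Put
$$a:=s/\kappa,\qquad b:=a/\sqrt d,\qquad h:=7s/b=7\kappa\sqrt d,\qquad w:=2h+2.$$
Fix an integer $W\ge4$, depending only on $d$, such that
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} two slabs of thickness $w$ in $\R^{d-1}$ cannot cover $[W]^{d-1}$;
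\item\label{W2} four slabs of thickness $w+\sqrt d$ in $\R^d$ cannot cover a ball of radius $W/4$.
\end{enumerate}
Both hold for large $W$ by comparing volumes. Next, define the constants $m_0:=\lceil(h+dW)/\theta\rceil+1$ and $K:=2W^{d-1}m_0$, and put
$$n:=\lceil e^{K\La}\rceil,\qquad L:=\lceil K\La\rceil,\qquad D:=Wb/8,\qquad\ell:=D/\sqrt d,\qquad R:=n\ell.$$
The lengths $a,b,D,\ell$ are constant multiples of $s$. Since $L=O(\log n)$, we can choose a multiple $N$ of $L$ with $4R\le(N-1)b\le6R$, and then $N\le Cn$. Since $\de\La\to0$, Lemma \ref{fail_lem} applies.

Finally, put $\e:=e^{-\La}$ and
$$\nu^\circ:=\frac{\pi_\mu-\e\nu}{1-\e}.$$
By \ref{B1}, this is a probability measure, and $\nu^\circ\le e^\La\pi_\mu$ because $\La\ge1$. For slabs with normal in $\UU$, the view has the same law under $\nu$, $\nu^\circ$ and $\pi_\mu$.

\smallskip
\emph{Step 2: Tubes.} Let $v\in\{v_1,v_2\}$. A \emph{tube} in direction $v$ is built on points $\{x_i\}_{i\in I}$ forming an isometric copy of $bI$, with the last coordinate pointing along $v$. Its \emph{axis} is the central segment of length $(N-1)b$. We use three independent sources of randomness.
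\begin{itemize}
\item Independent Poisson processes $\zeta_i$ with intensity $\rho$ on $B(x_i,4s)$. We call $i$ \emph{shielded} if $\zeta_i$ is a shield for $B(x_i,s)$.
\item \emph{Modes} $M_i\in\{0,1\}$. They are independent Bernoulli variables with parameter $\e$ on the first $m_0$ cross-sections, and are repeated with period $m_0$ in the last coordinate.
\item The pair $(F,G)$ from Lemma \ref{fail_lem}.
\end{itemize}
Given these, we sample independent configurations $\om_i$ with law
$$\begin{cases}
\pi_\mu&\text{if $i$ is not shielded},\\
\nu^\circ&\text{if $i$ is shielded and }M_i=0,\\
\nu(\,\cdot\mid\text{success})&\text{if $i$ is shielded, }M_i=1\text{ and }i\notin F,\\
\nu(\,\cdot\mid\text{failure})&\text{if $i$ is shielded, }M_i=1\text{ and }i\in F.
\end{cases}$$
The point set of the tube is $\bigcup_i(\zeta_i\cup(x_i+\om_i))$. Note that the $\om_i$ are translated but not rotated. The \emph{reference process} is defined in the same way, but with independent $\om_i$ of law $\pi_\mu$. It is a Poisson process.

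If $F$ had the Bernoulli product law, then given the shields and modes, the $\om_i$ would be independent with laws among $\pi_\mu$, $\nu^\circ$ and $\nu$. Hence, by \ref{F2},
\begin{equation}
\label{dom_eq}
\text{law of the tube}\le(2e^\La)^{|I|}\cdot\text{law of the reference process}.
\end{equation}

\smallskip
\emph{Step 3: Invisibility.} Let $S$ be a slab of thickness $H$ with normal $u\in\UU'$. We claim that the tube and its reference process have views with the same law.

Condition on all the $\zeta_i$. Let $J$ be the set of unshielded indices, and let $I_S$ be the set of shielded indices $i$ for which $B(x_i,3s)$ meets $S$. By \ref{V3} and \ref{V1}, deleting $x_i+\om_i$ for all $i\notin I_S\cup J$ does not change the view. By \ref{V2}, it thus suffices to compare the joint laws of $V_S(x_i+\om_i)$, $i\in I_S\cup J$.

The points $x_i$, $i\in I_S$, lie in a slab with normal $u$ and thickness $H+6s\le hb$. By \ref{F1}, the restriction of $F$ to $I_S$ is Bernoulli with parameter $\de$, independently of the modes. Given the modes, the $\om_i$, $i\in I_S\cup J$, are therefore independent. Their law is $\pi_\mu$ for $i\in J$, and it is $\nu$ or $\nu^\circ$ for $i\in I_S$, according to whether $M_i=1$ or $M_i=0$.

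If $u\in\UU$, these three laws give the same views, and the claim follows. Otherwise, $|\langle u,v\rangle|\ge\theta$. Then, the last coordinates of any two indices in $I_S$ differ by at most $(h+dW)/\theta<m_0$. Hence, the modes on $I_S$ are independent. Since $\e\nu+(1-\e)\nu^\circ=\pi_\mu$, the $\om_i$, $i\in I_S\cup J$, are independent with law $\pi_\mu$. This proves the claim.

\smallskip
\emph{Step 4: Good tubes.} Call a tube \emph{good} if all indices are shielded, all modes equal $1$, and $G$ occurs. We bound the probabilities of these three independent events.

The sphere $\partial B(x_i,3s)$ can be covered by $C$ balls of radius $s/2$ centered on it, and $i$ is shielded if each of them contains a point of $\zeta_i$. Hence, some index is unshielded with probability at most $Cn\exp(-c\rho s^d)$. This tends to $0$ because $\log n=O(\La)=o(s^d)$. Next, all modes equal $1$ with probability $\e^{W^{d-1}m_0}=e^{-K\La/2}\ge n^{-1/2}$. Finally, $W^{d-1}\de\le e^{-2}$ eventually, so that $N(W^{d-1}\de)^L\le Cne^{-2K\La}\to0$. By \ref{F4}, we conclude that
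\begin{equation}
\label{good_eq}
\P(\text{the tube is good})\ge cn^{-1/2}.
\end{equation}

In a good tube, choose in each section a wall and a cross-section as in \ref{F3}. Call an index \emph{live} if it lies outside the wall of its section or in the chosen cross-section. For each live $i$, the configuration $\om_i$ is a successful block.

The live indices are connected in the nearest-neighbor graph on $I$. Indeed, within a section, every line in the last coordinate direction that avoids the wall is live and meets the chosen cross-section. Moreover, by \ref{W1}, consecutive sections have such a line in common. Neighboring points $x_i$ are at distance $b\le a$. By \ref{B3}, the skeletons of the live blocks therefore have a connected union. We call it the skeleton of the tube, and claim the following.
\begin{enumerate}[label=(J)]
\item\label{J} Place two good tubes by arbitrary isometries. Suppose that a point $y$ is within distance $D$ of both axes, and that its projection to each axis is within distance $R$ of the midpoint. Then, the two skeletons intersect.
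\end{enumerate}
To see this, note that the ball $B(y,Wb/4)$ lies in the convex hull of either grid, since $D+Wb/4\le(W-1)b/2$ and $R\ge Wb$. Thus, each point of the ball is within distance $b\sqrt d/2=a/2$ of a point of either grid. Since $L\to\infty$, these grid points belong to at most two sections of each tube. The at most four corresponding walls have thickness $wb$ in space. By \ref{W2}, the ball contains a point at distance more than $a/2$ from all of them. Its nearest grid points in the two tubes are live, and are at distance at most $a$ from each other. Now, \ref{J} follows from \ref{B3}.

\smallskip
\emph{Step 5: The new block.} Complete $v_1,v_2$ to an orthonormal basis, and use the corresponding coordinates. For $j\in\{1,2\}$ and $z\in\{-n,\dots,n\}^{d-1}$, place a tube in direction $v_j$ whose midpoint has $j$th coordinate $0$ and remaining coordinates $\ell z$. The last $d-2$ entries of $z$ are the \emph{layer} of the tube; for $d=2$, there is a single layer. All tubes are independent. Let $\om'$ be the union of their point sets, and let $\mu'$ be the intensity measure of the union of their reference processes.

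Both $\om'$ and $\mu'$ live in the ball of radius $(3+\sqrt d)R+Cs$ around the origin, so we can take the size to be
$$s':=5dR=\kappa R/4.$$
Every point of $\R^d$ is within distance $4s$ of at most $C$ grid points, counted over all tubes. Hence, $\mu'$ has density at most $C\rho$. The total number of grid points is at most $Cn^d$, so \eqref{dom_eq} gives \ref{B1} with $\La':=Cn^d\La$. By Step 3 and \ref{V2}, the new block is invisible from $\UU'$.

We define success as the event that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} every layer contains a good tube in each of the two directions;
\item\label{S2} every line segment of length $R/4$ in $B(0,R)$ has a point within distance $D$ of the axis of a good tube.
\end{enumerate}
On success, the new skeleton is the union of the skeletons of all good tubes, and we let $\GG'$ be the family of sets that can arise in this way. The new skeleton is carried by $\om'$. If two tubes have different directions and lie in equal or adjacent layers, their axes pass within distance $\ell\le D$ of each other, at points within distance $R$ of the midpoints. By \ref{J} and \ref{S1}, the new skeleton is therefore connected. This proves \ref{B2}.

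To verify \ref{B3}, place two successful outcomes by isometries, with centers $o,o'$ at distance at most $s'/\kappa=R/4$. Apply \ref{S2} in the second outcome to a segment starting at $o'$. This gives a good axis passing within distance $R/4+D$ of $o'$. That axis contains a segment $\sigma$ of length $R/4$ inside $B(o',R/2+D)$, and this ball is contained in $B(o,R)\cap B(o',R)$. By \ref{S2} for the first outcome, some $y\in\sigma$ is within distance $D$ of one of its good axes. Hence, the two skeletons intersect by \ref{J}.

\smallskip
\emph{Step 6: The failure probability.} Each layer has $2n+1$ independent tubes in either direction. By \eqref{good_eq}, condition \ref{S1} fails with probability at most $Cn^{d-2}e^{-c\sqrt n}$.

For \ref{S2}, round the coordinates of the endpoints of a segment towards zero to multiples of $D/(4\sqrt d)$. This moves each point of the segment by at most $D/4$, and leaves at most $Cn^{2d}$ possible segments, all in $B(0,R)$ and of length at least $R/5$. Fix one of them. For at least one $j\in\{1,2\}$, its projection along $v_j$ has length at least $R/8$. The axes in direction $v_j$ project to a grid whose Voronoi cubes have diameter at most $D$. Hence, the rounded segment passes within distance $D/2$ of at least $R/(8D)\ge cn$ different axes. If one of them is good, the original segment passes within distance $3D/4$ of it. By \eqref{good_eq} and a union bound, the failure probability of the new block satisfies
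$$\de'\le Cn^{2d}e^{-c\sqrt n}.$$

Since $\La\le\log n$, we get $\de'\La'\to0$. Moreover, $s'\ge cns$ gives $\La'/(s')^d\le C\La/s^d\to0$, and clearly $s',\La'\to\infty$. Thus, the new blocks satisfy \eqref{adm_eq}. Their density is at most $C\rho$, and $\rho>0$ was arbitrary. Hence, $\UU'$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{euler_thm}}
\label{euler_sec}

By the nerve theorem, the Betti numbers of the intersection of a box with a finite union of balls are bounded by a polynomial in the number of balls. In particular, they are integrable under $\PP$.

\begin{proof}[Proof of Theorem \ref{euler_thm}(i)]
Cut $Q_n$ by parallel hyperplanes into closed boxes $A_1,\dots,A_m$ of thickness at most $H$. The Euler characteristic is additive on finite unions of compact convex sets. Hence, for $Z=Z_{r_i}(\XX)$,
$$\chi(Z\cap Q_n)=\sum_{l\le m}\chi(Z\cap A_l)-\sum_{l<m}\chi(Z\cap A_l\cap A_{l+1}).$$
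Each term on the right is a function of the view from a slab of thickness $H$. It therefore has the same expectation under $\XX$ as under $\PP$.
\end{proof}

For part (ii), we use the following consequence of the stability of critical points of distance functions \cite{chazal}. Let $A\su\R^d$ be compact and $r>0$. Suppose that no point at distance $r$ from $A$ lies in the convex hull of its nearest points in $A$. Then, $Z_r(A')$ and $Z_r(A)$ have the same Betti numbers for all compact $A'$ that are close enough to $A$ in Hausdorff distance. Here, $Z_r(A)$ denotes the closed $r$-neighborhood of $A$.

\begin{proof}[Proof of Theorem \ref{euler_thm}(ii)]
Since $T_n$ is not of Euler type, there is $j\in\{1,\dots,d-1\}$ such that $c_{j-1,i}+c_{j,i}\ne0$ for some $i$. Take the smallest such $i$, and fix $\tau\in(r_i,r_{i+1})$, where $r_{k+1}:=\infty$. Then,
$$\Delta:=\sum_{l\colon r_l<\tau}(c_{j-1,l}+c_{j,l})\ne0.$$
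For a compact set $A$, let $T(A)$ be the expression \eqref{tn_eq} without the intersection with $Q_n$.

\smallskip
\emph{Step 1: A sphere with $d+1$ holes.} Fix a number $s$ that is large compared with $\tau$, $r_k$ and $1$. Take a smoothly embedded $j$-sphere $\Sigma\su\R^d$ that is flat near $d+1$ affinely independent points $p_0,\dots,p_d\in\Sigma$. It can be obtained by a small deformation of a round $j$-sphere. After a large dilation, the following hold:
\begin{itemize}
\item the nearest-point projection to $\Sigma$ is well defined up to distance $r_k+1$;
\item the balls $B(p_l,4s)$ are disjoint, and $\Sigma$ meets each of them in a flat $j$-disk;
\item no slab of thickness $H$ meets all the balls $B(p_l,3s)$.
\end{itemize}

For $\sigma\in\{0,1\}^{d+1}$, obtain $\Sigma_\sigma$ from $\Sigma$ by removing the open disk of radius $\tau$ around each $p_l$ with $\sigma_l=1$. Write $|\sigma|:=\sum_l\sigma_l$. For $r\in\{r_1,\dots,r_k\}$, the projection to $\Sigma$ deformation retracts $Z_r(\Sigma_\sigma)$ to a $j$-sphere with $g$ holes, where $g=|\sigma|$ if $r<\tau$ and $g=0$ if $r>\tau$. Such a space has $\beta_j=\one\{g=0\}$, its reduced Betti number in degree $j-1$ is $g-1+\one\{g=0\}$, and its other reduced Betti numbers vanish. Hence, $T(\Sigma_\sigma)$ is the sum of $\Delta\one\{\sigma=0\}$ and an affine function of $|\sigma|$. Therefore,
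\begin{equation}
\label{alt_eq}
\sum_\sigma(-1)^{|\sigma|}T(\Sigma_\sigma)=\Delta.
\end{equation}
Within distance $r_k$ of $\Sigma_\sigma$ and outside of it, the only points in the convex hull of their nearest points are the centers of the holes, which are at distance $\tau$. By the stability statement above, there is thus $\eta\in(0,1/4)$ such that $T(A')=T(\Sigma_\sigma)$ whenever $A'$ is within Hausdorff distance $\eta$ of $\Sigma_\sigma$.

\smallskip
\emph{Step 2: An invisible perturbation.} Let $A$ consist of the points of the spheres $\partial B(p_l,3s)$ that are at distance at least $2r_k+1$ from $\Sigma$. As $s$ is large, every point of these spheres is within distance $s/2$ of $A$. Let $B$ be a ball containing the $(2r_k+2)$-neighborhood of $\Sigma\cup A$, and let $\pi$ be the law of $\PP\cap B$. Put $G_l:=B(p_l,s)$ and $G:=\bigcup_lG_l$. For a configuration $\om\su B$, consider the following events, where closeness refers to Hausdorff distance less than $\eta$:
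\begin{itemize}
\item $E$: the set $\om\sm G$ is close to $(\Sigma\sm G)\cup A$;
\item $E_l^t$, for $t\in\{0,1\}$: the set $\om\cap G_l$ is close to $\Sigma_\sigma\cap G_l$, where $\sigma_l=t$.
\end{itemize}
They all have positive probability under $\pi$. Define
$$\Psi:=\one_E\prod_{l=0}^d\Big(\frac{\one_{E_l^0}}{\pi(E_l^0)}-\frac{\one_{E_l^1}}{\pi(E_l^1)}\Big).$$
The factors are independent under $\pi$, and each bracket has mean zero. Hence, for small $\e>0$, the measure $\nu:=(1+\e\Psi)\pi$ is a probability law.

Let $S$ be a slab of thickness $H$. It misses some ball $B(p_l,3s)$. On $E$, the set $\om\sm G$ is a shield for $G_l$. By \ref{V3} and \ref{V1}, the view $V_S(\om)$ then does not depend on $\om\cap G_l$. Integrating the $l$th bracket first shows that $\int f(V_S(\om))\Psi(\om)\,\pi(\mathrm d\om)=0$ for all bounded measurable $f$. Thus, the view has the same law under $\nu$ and $\pi$.

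On $E\cap\bigcap_lE_l^{\sigma_l}$, the configuration $\om$ splits into a part close to $\Sigma_\sigma$ and a part close to $A$, and their $r_k$-neighborhoods are disjoint. The first part contributes $T(\Sigma_\sigma)$ to $T(\om)$. The contribution of the second part depends only on $\om\sm G$, and so integrates to zero against $\Psi$. By \eqref{alt_eq},
\begin{equation}
\label{shift_eq}
\int T\Psi\,\mathrm d\pi=\pi(E)\Delta.
\end{equation}

\smallskip
\emph{Step 3: The twin.} Take a Mat\'ern hard-core process as in Section \ref{perc_sec}, with intensity $\lambda'>0$ and with minimal distance larger than the diameter of $B$. Center a copy of $B$ at each of its points, transformed by an independent uniformly random orthogonal map. Fill these balls independently according to $\nu$, and fill the rest of space with a Poisson process of intensity $\lambda$. The resulting process $\XX$ is regular, and it is an $H$-twin by Step 2 and \ref{V2}.

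Condition on the placement of the balls, and pass from $\PP$ to $\XX$ by changing the law from $\pi$ to $\nu$ in one ball at a time. Where $\Psi\ne0$, the $r_k$-neighborhood of the points in the ball is contained in the ball, and it is disjoint from the $r_k$-neighborhood of all points outside. There, $T_n$ is the sum of an inner and an outer contribution. The outer one does not affect the change in expectation, because $\int\Psi\,\mathrm d\pi=0$.

By \eqref{shift_eq}, each ball contained in $Q_n$ therefore changes the expectation by $\e\pi(E)\Delta$. Each ball meeting $\partial Q_n$ changes it by a uniformly bounded amount, and the other balls do not change it. Hence,
$$\E[T_n(\XX)]-\E[T_n(\PP)]=\lambda'\e\pi(E)\Delta\,n^d+O(n^{d-1}),$$
which proves the assertion.
\end{proof}

\section{Auxiliary results}
\label{aux_sec}

It remains to prove Lemmas \ref{view_lem} and \ref{fail_lem}.

\begin{proof}[Proof of Lemma \ref{view_lem}]
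In \ref{V1}, every $y\in S$ has the same nearest points in $\vp'$ as in $\vp$. For \ref{V2}, a nearest point of $y$ in $\vp$ is also a nearest point in any $\vp_j$ containing it. Thus, $V_S(\vp)\su\bigcup_jV_S(\vp_j)\su\vp$, and \ref{V1} applies.

For \ref{V3}, let $y\in S$. The point of $\partial B(x,3s)$ closest to $y$ is at distance $|y-x|-3s$ from $y$ and within distance $s$ of $\vp$. Hence,
$$\dist(y,\vp)\le|y-x|-2s<\dist(y,B(x,s)),$$
so that no point of $B(x,s)$ is a nearest point of $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fail_lem}]
First, consider a single section, and let $g:=W^{d-1}L$ be its cardinality. Let $P$ be the Bernoulli product law with parameter $\de$ on its subsets. Let $\AA$ be the family of those subsets that are contained in a wall of thickness $w$. This family is closed under taking subsets. With the convention $0^0=1$, define
$$P^+(B):=\sum_{A\in\AA,\ A\supseteq B}(-1)^{|A\sm B|}\de^{|A|}.$$
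Then, $P^+(B)=0$ for $B\notin\AA$. For $B\in\AA$, the assumption $g\de\le1/5$ gives
$$\big|P^+(B)-\de^{|B|}\big|\le\de^{|B|}\big((1+\de)^g-1\big)\le\tfrac14\de^{|B|}\qquad\text{and}\qquad P(B)\ge\tfrac45\de^{|B|}.$$
Hence, $0\le P^+\le2P$. Moreover, by M\"obius inversion,
\begin{equation}
\label{mob_eq}
\sum_{B\supseteq A}P^+(B)=\de^{|A|}\one\{A\in\AA\}
\end{equation}
for every subset $A$ of the section. Taking $A=\es$ shows that $P^+$ is a probability measure. Therefore, so is $P^-:=2P-P^+$, and $P^-\le2P$. Inclusion probabilities determine the law of a random subset. By \eqref{mob_eq}, both $P^+$ and $P^-$ thus have the same marginal as $P$ on every set in $\AA$.

Now, give the first $m$ sections independent uniform signs, and repeat these signs with period $m$. Given the signs, sample $F$ independently in the different sections, from $P^+$ or $P^-$ according to the sign. Then, \ref{F2} holds because $P^\pm\le2P$.

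Let $G$ be the event that all signs are $+$ and that $F$ misses some cross-section in each section. Then, \ref{F3} holds because $P^+$ is supported on $\AA$. All signs are $+$ with probability at least $2^{-m}$. By \eqref{mob_eq} and a union bound, the $P^+$-probability of meeting all $L$ cross-sections of a section is at most $(W^{d-1}\de)^L$. This gives \ref{F4}.

To prove \ref{F1}, consider a slab of thickness $h$ with normal $u=(u',u_d)\in\R^{d-1}\times\R$. Suppose first that $|u_d|\le1/L$, so that $|u'|\ge1/2$. On the part of a section that lies in the slab, the function $(x',x_d)\mapsto\langle x',u'\rangle$ varies by at most $h+1$. This part is therefore contained in a wall of thickness $2h+2$, and belongs to $\AA$. Hence, even conditionally on the signs, the restriction of $F$ to the slab has the Bernoulli product law.

Suppose finally that $|u_d|>1/L$. Then, the last coordinates of two points of $I$ in the slab differ by at most $(h+dW)L$. Thus, the slab meets at most $m$ consecutive sections, and their signs are independent. Since $(P^++P^-)/2=P$, the set $F$ has the Bernoulli product law on the union of these sections.
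\end{proof}

\end{document}
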